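\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\title{A short proof of the Morrey-Lorentz estimates\\ for Hodge-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sengupta and Sil on solvability and boundary regularity in Morrey-Lorentz spaces for the system
\[
d^{\ast}(A\,d\omega)+B^{\intercal}dd^{\ast}(B\omega)=\lambda B\omega+f\quad\text{in }\Omega
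\]
under tangential or normal boundary conditions. Like the original proof, ours starts from the global $L^q$ theory. We split $f$ into dyadic pieces with vanishing moments, estimate the solution for each piece by duality and a cut-off argument, and sum a geometric series. The boundary is not flattened, the coefficients are not frozen, and no extension, Sobolev embedding or approximation theorem in Morrey-Lorentz spaces is used. We also correct two points in the original statement.
\end{abstract}

\tableofcontents
\bigskip

\noindent\textbf{Keywords:} Morrey-Lorentz spaces, Hodge system, boundary regularity, dyadic decomposition.

\smallskip
\noindent\textbf{MSC codes:} 35J57, 35B65, 46E30.

\section{Introduction}

The Hodge Laplacian $d^{\ast}d+dd^{\ast}$ on a bounded domain comes with two natural sets of boundary conditions. Its regularity theory is due to Morrey \cite{Morrey56,Morrey66} and underlies the Hodge decomposition (see \cite{Schwarz}). In anisotropic media one meets instead the systems
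\[
\left\{\begin{gathered}
d^{\ast}(A\,d\omega)+B^{\intercal}dd^{\ast}(B\omega)=f\ \text{ in }\Omega,\\
\nu\wedge\omega=0\ \text{ on }\partial\Omega,\\
\nu\wedge d^{\ast}(B\omega)=0\ \text{ on }\partial\Omega,
\end{gathered}\right.
\quad\text{and}\quad
\left\{\begin{gathered}
d^{\ast}(A\,d\omega)+B^{\intercal}dd^{\ast}(B\omega)=f\ \text{ in }\Omega,\\
\nu\ip B\omega=0\ \text{ on }\partial\Omega,\\
\nu\ip A\,d\omega=0\ \text{ on }\partial\Omega.
\end{gathered}\right.
\]
Sil \cite{Sil} developed their $L^q$ and Schauder theory. Related $\mathrm{BMO}$ estimates are in \cite{KS}, and the Hodge Laplacian in variable exponent spaces is treated in \cite{BSS}.

Sengupta and Sil \cite[Theorems 27 and 29]{SS} passed from the $L^q$ theory to Morrey-Lorentz spaces, following an idea of Lieberman \cite{Lieberman}. They flatten the boundary, freeze the coefficients, prove Lorentz decay estimates on half balls and apply Campanato's iteration lemma. Extension and Sobolev embedding theorems in Morrey-Lorentz spaces control the error terms, and the Morrey exponent is raised in several steps. An approximation argument, with separate cases for the endpoint Lorentz exponents, then removes an $L^2$ assumption on the data.

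In this article we decompose the datum rather than the solution, and we always solve on $\Omega$ with the given coefficients. Around a given point, $f$ is a sum of pieces, one for each dyadic radius $r$. Each piece is supported in the ball of radius $r$, is a polynomial near the centre, and is orthogonal to affine maps. By duality, the last property gives the corresponding solution the size predicted by scaling. We can therefore cut this solution off without subtracting a polynomial from it, so the zeroth order boundary condition survives and there is no need to flatten. The $L^q$ estimates then give high integrability near the centre (Lemma \ref{local}), and summing over $r$ gives the Morrey-Lorentz estimate (Theorem \ref{global}). Both boundary conditions, all orders of differentiability and all exponents are treated together.

The individual devices are known. Dyadic splitting of the datum is the classical way to bound singular integrals on Morrey spaces (see Peetre \cite{Peetre}). Off-diagonal estimates replace kernel bounds in, for example, \cite{BK,AE}. Our pieces are built as in the Calder\'on-Zygmund decomposition for Hardy spaces \cite[Chapter III]{Stein}, and the duality step is the Aubin-Nitsche argument (see \cite{BrS}). Raising the exponent through nested cut-offs is standard, and is done for constant coefficients in \cite[Theorem 21]{SS}.

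The theorem cannot be proved exactly as printed in \cite{SS}, for two reasons. First, the solvability condition at an eigenvalue must involve the boundary datum. We prove the necessary and sufficient one. Second, the $L^q$ theory, stated as \eqref{H} below, is invoked there on all $C^{l+2}$ domains. On some of these it fails, and the theorem fails with it. We prove the theorem on every $C^{l+2}$ domain on which \eqref{H} holds. This costs no generality, since \eqref{H} is a special case of the theorem. All $C^{l+3}$ domains are included.

Section \ref{prelim} fixes the notation and states the $L^q$ theory. Section \ref{ineq} recalls the classical inequalities we need. Section \ref{crucial} contains the estimates, and Section \ref{main} the main theorem and the examples behind the two corrections. The appendix confirms \eqref{H} on $C^{l+3}$ domains. A reader who takes \eqref{H} from \cite{Sil}, as is done in \cite{SS}, can skip it.

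\section{Preliminaries}\label{prelim}

\subsection{Notations}\label{notations}

Throughout, $n\ge2$, $N\ge1$, $1\le k\le n-1$ and $l\ge0$ are integers, and $m:=l+2$.

\begin{itemize}
\item $\Omega\subset\R^n$ is a bounded open set of class $C^{l+2}$ with outward unit normal $\nu$. We write $\Omega_r=\Omega\cap B_r(z)$, where $z\in\Omega$. Function spaces are over $\Omega$ unless another set is shown.

\item $\varLambda^k=\Lambda^k\R^n\otimes\R^N$. The interior product $\xi\ip{}$ is the adjoint of $\xi\wedge{}$. We put $d=\sum_i e^i\wedge\partial_i$ and $d^{\ast}=\sum_i e^i\ip\partial_i$. Thus $d^{\ast}d+dd^{\ast}=\sum_i\partial_i^2$, which is the sign used in the weak formulations of \cite{SS}.

\item $A\in C^{l+1}(\overline\Omega;\operatorname{Hom}(\varLambda^{k+1}))$ and $B\in C^{l+2}(\overline\Omega;\operatorname{Hom}(\varLambda^{k}))$ satisfy the Legendre condition: $\langle A\xi,\xi\rangle\ge\gamma|\xi|^2$ and $\langle B\xi,\xi\rangle\ge\gamma|\xi|^2$ for some $\gamma>0$. They need not be symmetric.

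\item Constants $C$ may depend on $\Omega$, $A$, $B$, $\lambda$, the integers above and the exponents. They never depend on $z$, on a radius, or on the forms being estimated.
\end{itemize}

\subsection{Morrey-Lorentz spaces}\label{spaces}

Fix $1<p<\infty$, $1\le\theta\le\infty$ and $0\le\mu<n$, and put
\[
\kappa:=\frac{n-\mu}{p}>0 .
\]
We give the Lorentz space $L^{p,\theta}$ a norm equivalent to its usual quasinorm \cite{BeS}. The Morrey-Lorentz space $\cM=\mathrm{L}^{(p,\theta)}_{\mu}$ is defined by the norm
\[
\|u\|_{\cM}=\sup_{z\in\Omega,\ 0<\rho\le\operatorname{diam}\Omega}\rho^{-\mu/p}\|u\|_{L^{p,\theta}(\Omega_\rho)} .
\]
For a function space $Y$, the space $\sW^jY$ consists of the forms whose derivatives up to order $j$ lie in $Y$. H\"older's inequality gives
\begin{equation}\label{holder}
r^{-n/t}\|u\|_{L^t(\Omega_r)}\le Cr^{-n/p}\|u\|_{L^{p,\theta}(\Omega_r)}\le Cr^{-n/q}\|u\|_{L^q(\Omega_r)},\qquad 1\le t<p<q\le\infty .
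\end{equation}
In particular $L^q\hookrightarrow\cM\hookrightarrow L^{p,\theta}\hookrightarrow L^t$ when $n/q<\kappa$ and $t<p$.

\subsection{The \texorpdfstring{$L^q$}{Lq} theory}

Let $\cL u=d^{\ast}(A\,du)+B^{\intercal}dd^{\ast}(Bu)$. This operator has $C^l(\overline\Omega)$ coefficients. Fix one of the two pairs of boundary operators
\begin{align}
b_0u&=\nu\wedge u,& b_1u&=\nu\wedge d^{\ast}(Bu),\tag{T}\\
b_0u&=\nu\ip Bu,& b_1u&=\nu\ip A\,du.\tag{N}
\end{align}
For $j\ge2$ let $X^{j,q}$ be the space of $u\in W^{j,q}(\Omega;\varLambda^k)$ with $b_0u=0$ and $b_1u=0$ on $\partial\Omega$. Replacing $A$ by $A^{\intercal}$ defines $\cL_*$ and $X_*^{j,q}$. If $u\in X^{2,q}$, $\phi\in W^{1,q'}$ and $b_0\phi=0$, integration by parts gives
\begin{equation}\label{parts}
-\int_\Omega\langle\cL u,\phi\rangle=\int_\Omega\langle A\,du,d\phi\rangle+\int_\Omega\langle d^{\ast}(Bu),d^{\ast}(B\phi)\rangle .
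\end{equation}
Hence $\cL$ and $\cL_*$ are nonpositive on $X^{2,2}$ and $X_*^{2,2}$ respectively, and
\begin{equation}\label{green}
\int_\Omega\langle\cL u,\phi\rangle=\int_\Omega\langle u,\cL_*\phi\rangle\qquad\text{for }u\in X^{2,q},\ \phi\in X_*^{2,q'} .
\end{equation}

The only regularity result for these systems that we use is the following.
\begin{equation}\label{H}
\begin{gathered}
\cL-B:X^{j+2,q}\to W^{j,q}\quad\text{and}\quad\cL_*-B:X_*^{j+2,q}\to W^{j,q}\\
\text{are isomorphisms for all }0\le j\le l\text{ and }1<q<\infty .
\end{gathered}\tag{H}
\end{equation}
This is the case $\lambda=1$, with zero boundary data, of \cite[Theorems 16 and 17]{Sil}, the results on which \cite{SS} is based. We assume it up to the end of Section \ref{hodge}. For its range of validity, see Remark \ref{boundary} and Proposition \ref{adn}. We write
\[
S=(\cL-B)^{-1}.
\]
By uniqueness, $Sf$ does not depend on the choice of $j$ and $q$.

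\section{Sobolev and Poincar\'e inequalities}\label{ineq}

\subsection{Scaled Sobolev inequalities}

For $0<r\le1$ put
\[
\|u\|_{j,q,r}=\sum_{i=0}^{j}r^{i-n/q}\|D^iu\|_{L^q(\Omega)} .
\]
This is the $W^{j,q}$ norm of $u(r\,\cdot)$ on $r^{-1}\Omega$. These dilates satisfy the cone condition with one fixed cone. So the Sobolev and intermediate derivative inequalities \cite[Theorems 4.12 and 5.2]{AF} hold uniformly in $r$. For $1<t\le q<\infty$ they read
\begin{align}
\|u\|_{m-1,q,r}&\le C\|u\|_{m,t,r}\qquad\text{if }1/t-1/q\le1/n,\label{sobolev}\\
\|u\|_{m,t,r}&\le Cr^{-n/t}\big(\|u\|_{L^t}+r^m\|D^mu\|_{L^t}\big).\label{intermediate}
\end{align}

\subsection{Poincar\'e inequality}

There is $0<r_0\le\min\{1,\operatorname{diam}\Omega\}$ such that, for all $z\in\Omega$ and $r\le r_0$, the set $\Omega_r$ is star-shaped with respect to a ball of radius $r/8$. Indeed, if $r$ is small and $B_r(z)$ meets $\partial\Omega$, then in suitable coordinates $\Omega_r$ is the part of $B_r(z)$ above a graph of slope at most $1/20$, and $B_{r/8}(z+\frac r2e_n)$ is such a ball.

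Let $Y$ be $L^q$ or $L^{p,\theta}$, let $u\in\sW^jY$ and let $r\le r_0$. Then there is a polynomial map $Q$ of degree less than $j$, with $Q=0$ if $j=0$, such that
\begin{equation}\label{poincare}
\|D^i(u-Q)\|_{Y(\Omega_r)}\le Cr^{j-i}\|D^ju\|_{Y(\Omega_r)},\qquad 0\le i\le j .
\end{equation}
To see this, take the Taylor polynomial of $u$ averaged over the ball above. For $i<j$, Sobolev's representation formula \cite[Sections 4.1--4.3]{BrS} bounds $|D^i(u-Q)|$ on $\Omega_r$ by the convolution of $|D^ju|\mathbf 1_{\Omega_r}$ with $C|x|^{j-i-n}\mathbf 1_{\{|x|<2r\}}$. This kernel has $L^1$ norm $Cr^{j-i}$.

\section{Crucial estimates}\label{crucial}

\subsection{Lorentz and boundary estimates}

We first draw two consequences from \eqref{H}. By DeVore and Scherer \cite{DS}, on a bounded Lipschitz domain $\sW^jL^{p,\theta}$ is the real interpolation space $(W^{j,q_0},W^{j,q_1})_{\vartheta,\theta}$, where $1<q_0<p<q_1<\infty$ and $1/p=(1-\vartheta)/q_0+\vartheta/q_1$. Therefore
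\begin{equation}\label{lorentz}
\|Sf\|_{\sW^mL^{p,\theta}}\le C\|f\|_{\sW^lL^{p,\theta}} .
\end{equation}
Next, multiplication by a cut-off function preserves the condition $b_0u=0$ but not $b_1u=0$. So we need to allow data in the second condition.

\begin{lemma}\label{lifting}
Let $1<t\le q<\infty$ and let $w\in W^{m,t}$ satisfy $b_0w=0$. Then
\[
\|w\|_{W^{m,q}}\le C\big(\|(\cL-B)w\|_{W^{l,q}}+\|b_1w\|_{W^{m-1-1/q,q}(\partial\Omega)}\big).
\]
In particular, $w\in W^{m,q}$ whenever the right hand side is finite.
\end{lemma}

\begin{proof}
The operator $b_1$ takes values in the bundle $E_1$ over $\partial\Omega$ given by $\nu\wedge\varLambda^{k-1}$ in case (T) and by $\nu\ip\varLambda^{k+1}$ in case (N). If $w_0=0$ and $\partial_\nu w_0=\xi$ on $\partial\Omega$, then $b_1w_0=\beta\xi$, where
\[
\beta\xi=\nu\wedge(\nu\ip B\xi)\ \text{ in case (T)},\qquad\beta\xi=\nu\ip A(\nu\wedge\xi)\ \text{ in case (N)}.
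\]
In both cases $\langle\beta\xi,\xi\rangle\ge\gamma|\xi|^2$ for $\xi\in E_1$. So $\beta:E_1\to E_1$ has an inverse of class $C^{m-1}$. The inverse trace theorem \cite[Theorem 1.5.1.2]{Grisvard} provides $w_0$ with
\[
w_0=0,\quad\partial_\nu w_0=\beta^{-1}b_1w\quad\text{on }\partial\Omega,\qquad\|w_0\|_{W^{m,q}}\le C\|b_1w\|_{W^{m-1-1/q,q}(\partial\Omega)} .
\]
Then $w-w_0\in X^{m,t}$, so $w-w_0=S(\cL-B)(w-w_0)$. Now apply \eqref{H} with exponent $q$.
\end{proof}

\subsection{Local estimates}

\begin{lemma}\label{local}
Let $1<t\le2$, $t\le q<\infty$ and $0<r\le r_0$. Let $g\in W^{l,t}$ satisfy
\begin{equation}\label{size}
r^{-n/t}\|D^ig\|_{L^t(\Omega)}+\|D^ig\|_{L^\infty(\Omega_{r/4})}\le r^{l-i},\qquad0\le i\le l .
\end{equation}
If $r<r_0$, assume also that $g$ vanishes outside $\Omega_r$ and that $\int_\Omega\langle g,Q\rangle=0$ for all affine maps $Q$. Then
\[
\|Sg\|_{W^{m,q}(\Omega_{r/8})}\le Cr^{n/q}.
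\]
\end{lemma}

\begin{proof}
Put $v=Sg$.

\emph{Step 1: duality.} We claim that
\begin{equation}\label{gain}
\|v\|_{L^t}\le Cr^2\|g\|_{L^t}.
\end{equation}
For the fixed radius $r=r_0$ this follows from \eqref{H}, so let $r<r_0$. The operator $\cL_*-B^{\intercal}:X_*^{2,t'}\to L^{t'}$ is a compact perturbation of the isomorphism $\cL_*-B$. It is injective, because $t'\ge2$ and $\cL_*$ is nonpositive. Hence it is an isomorphism. Given $\psi\in L^{t'}$, let $\phi\in X_*^{2,t'}$ solve $(\cL_*-B^{\intercal})\phi=\psi$, and let $Q$ be the affine map that \eqref{poincare} associates with $\phi$. By \eqref{green},
\[
\int_\Omega\langle v,\psi\rangle=\int_\Omega\langle g,\phi\rangle=\int_{\Omega_r}\langle g,\phi-Q\rangle\le Cr^2\|g\|_{L^t}\|D^2\phi\|_{L^{t'}}\le Cr^2\|g\|_{L^t}\|\psi\|_{L^{t'}} .
\]
This proves \eqref{gain}, and so $\|v\|_{L^t}\le Cr^{m+n/t}$. Also $\|D^mv\|_{L^t}\le C\|g\|_{W^{l,t}}\le Cr^{n/t}$ by \eqref{H}. Thus \eqref{intermediate} gives $\|v\|_{m,t,r}\le Cr^m$.

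\emph{Step 2: raising the exponent.} By a cut-off we mean a function $\eta(x)=\chi((x-z)/r)$ with $\chi\in C_c^\infty(B_{1/4}(0))$. We claim that for every cut-off and every $q\in[t,\infty)$,
\begin{equation}\label{claim}
\|\eta v\|_{m,q,r}\le C_{\chi,q}\,r^m .
\end{equation}
The lemma follows on taking $\chi=1$ on $B_{1/8}(0)$.

Step 1 gives \eqref{claim} for $q=t$. It therefore suffices to pass from an exponent $s$ to an exponent $q$ with $0\le1/s-1/q\le1/n$. Given $\chi$, choose $\tilde\chi\in C_c^\infty(B_{1/4}(0))$ equal to $1$ near $\operatorname{supp}\chi$. Let $\tilde\eta$ be the corresponding cut-off and put $\tilde v=\tilde\eta v$. By \eqref{claim} for $s$ and by \eqref{sobolev},
\begin{equation}\label{lower}
\|D^j\tilde v\|_{L^q}\le Cr^{m-j+n/q},\qquad0\le j\le m-1 .
\end{equation}
The form $\eta v=\eta\tilde v$ satisfies $b_0(\eta v)=0$ and
\[
(\cL-B)(\eta v)=\eta g+[\cL,\eta]\tilde v,\qquad
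b_1(\eta v)=\begin{cases}\nu\wedge G,\quad G=d\eta\ip B\tilde v,&\text{in case (T)},\\ \nu\ip G,\quad G=A(d\eta\wedge\tilde v),&\text{in case (N)}.\end{cases}
\]
We have $\|\eta g\|_{W^{l,q}}\le Cr^{n/q}$ by \eqref{size}. The derivatives of $[\cL,\eta]\tilde v$ up to order $l$, and those of $G$ up to order $m-1$, are bounded by sums of terms $C|D^i\eta||D^j\tilde v|$ with $i\ge1$ and $i+j\le m$. By \eqref{lower}, each such term has $L^q$ norm at most $Cr^{m-i-j+n/q}\le Cr^{n/q}$. Since $\nu\in C^{m-1}$, the trace theorem and Lemma \ref{lifting} yield $\|D^m(\eta v)\|_{L^q}\le Cr^{n/q}$. The lower order derivatives in \eqref{claim} are controlled by \eqref{lower}.
\end{proof}

\subsection{Global estimates}

\begin{theorem}\label{global}
The operator $S$ is bounded from $\sW^l\cM$ to $\sW^{l+2}\cM$.
\end{theorem}

\begin{proof}
Let $\|f\|_{\sW^l\cM}=1$ and $z\in\Omega$. Fix $1<t<\min\{p,2\}$ and $q<\infty$ with $n/q<\kappa$. Note that $q>p$.

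\emph{Step 1: splitting the datum.} Fix $\zeta\in C_c^\infty(B_1(0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}(0)$, and put $\zeta_r(x)=\zeta((x-z)/r)$. For $r\le r_0$ and $u\in L^1$, let $P_ru$ be the polynomial map of degree at most $l+1$ for which $\zeta_r(u-P_ru)$ is orthogonal on $\Omega$ to all such polynomial maps. Since $\Omega_{r/2}$ contains a ball of radius $r/16$, equivalence of norms on polynomials gives
\[
r^n\|P_ru\|_{L^\infty(B_r(z))}^2\le C\int_\Omega\zeta_r|P_ru|^2=C\int_\Omega\zeta_r\langle u,P_ru\rangle .
\]
Consequently
\begin{equation}\label{projection}
\|D^iP_ru\|_{L^\infty(\Omega_r)}\le Cr^{-i-n}\|u\|_{L^1(\Omega_r)},\qquad 0\le i\le l .
\end{equation}
With $r_j=2^{-j}r_0$, define
\[
f_0=f,\qquad f_j=\zeta_{r_j}(f-P_{r_j}f)\quad(j\ge1),\qquad g_j=f_j-f_{j+1}\quad(j\ge0).
\]
We claim that, for $r=r_j$ and $0\le i\le l$,
\begin{equation}\label{pieces}
\|D^if_j\|_{L^{p,\theta}}\le Cr^{l-i+\mu/p},\qquad\|D^ig_j\|_{L^\infty(\Omega_{r/4})}\le Cr^{l-i-\kappa}.
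\end{equation}
For $j=0$ this holds because $r_0$ is fixed and $g_0=P_{r_1}f$ on $\Omega_{r_0/4}$. For $j\ge1$, \eqref{poincare} and \eqref{holder} give a polynomial map $Q$ of degree less than $l$ such that $h=f-Q$ satisfies
\[
\|D^ih\|_{L^{p,\theta}(\Omega_r)}\le Cr^{l-i+\mu/p},\qquad r^{-n}\|h\|_{L^1(\Omega_r)}\le Cr^{l-\kappa}.
\]
As $P_rQ=P_{r/2}Q=Q$, we have $f_j=\zeta_r(h-P_rh)$ in $\Omega$ and $g_j=P_{r/2}h-P_rh$ in $\Omega_{r/4}$. So \eqref{pieces} follows from \eqref{projection} and the Leibniz rule.

For $j\ge1$, the form $g_j$ vanishes outside $\Omega_{r_j}$ and is orthogonal to affine maps. By \eqref{pieces} and \eqref{holder}, Lemma \ref{local} applies to $r_j^{\kappa}g_j/C$ with $r=r_j$, for every $j\ge0$. Hence
\begin{equation}\label{far}
\|Sg_j\|_{W^{m,q}(\Omega_{r_j/8})}\le Cr_j^{n/q-\kappa}.
\end{equation}

\emph{Step 2: summation.} We must show that $\|Sf\|_{\sW^mL^{p,\theta}(\Omega_\rho)}\le C\rho^{\mu/p}$. For $\rho>r_0/8$ this follows from \eqref{lorentz}. Otherwise choose $J\ge0$ with $r_{J+1}<8\rho\le r_J$, and write $f=f_J+\sum_{j<J}g_j$. We use \eqref{lorentz} and \eqref{pieces} for $f_J$, and \eqref{holder} and \eqref{far} for the $g_j$. This gives
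\begin{align*}
\|Sf\|_{\sW^mL^{p,\theta}(\Omega_\rho)}
&\le Cr_J^{\mu/p}+C\sum_{j<J}\rho^{n/p-n/q}\,r_j^{n/q-\kappa}\\
&\le C\rho^{\mu/p}\Big(1+\sum_{j<J}(\rho/r_j)^{\kappa-n/q}\Big)\le C\rho^{\mu/p},
\end{align*}
because $\kappa>n/q$.
\end{proof}

\section{Main results}\label{main}

\subsection{Solvability and regularity for Hodge systems}\label{hodge}

For $\lambda\in\R$ we consider the problem
\begin{equation}\label{P}
\cL\omega=\lambda B\omega+f\ \text{ in }\Omega,\qquad b_0\omega=b_0\omega_0,\quad b_1\omega=b_1\omega_0\ \text{ on }\partial\Omega.\tag{$\mathbb P$}
\end{equation}
Let $\cE_\lambda$ be the kernel of $\cL-\lambda B$ on $X^{m,t}$, and let $\cE_\lambda^*$ be the kernel of $\cL_*-\lambda B^{\intercal}$ on $X_*^{m,t}$. The proof below shows that neither depends on $t\in(1,\infty)$.

\begin{theorem}\label{maintheorem}
Let $\Omega$, $A$, $B$ be as in Section \ref{notations}, and assume \eqref{H}, which is automatic if $\partial\Omega$ is $C^{l+3}$. Let $1<p<\infty$, $1\le\theta\le\infty$, $0\le\mu<n$ and $\cM=\mathrm{L}^{(p,\theta)}_\mu(\Omega;\varLambda^k)$. Let $f\in\sW^l\cM$ and $\omega_0\in\sW^{l+2}\cM$. Then, for each of the boundary conditions {\rm(T)} and {\rm(N)}, the following hold.
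\begin{enumerate}[(i)]
\item The set $\sigma=\{\lambda\in\R:\cE_\lambda\ne\{0\}\}$ is an at most countable subset of $(-\infty,0]$ without finite limit points. We have $\dim\cE_\lambda=\dim\cE_\lambda^*<\infty$. Both spaces lie in $\sW^{l+2}\mathrm{L}^{(\tilde p,\tilde\theta)}_{\tilde\mu}$ for all $1<\tilde p<\infty$, $1\le\tilde\theta\le\infty$ and $0\le\tilde\mu<n$.

\item If $\lambda\notin\sigma$, then \eqref{P} has a unique solution $\omega\in\sW^{l+2}\cM$, and
\[
\|\omega\|_{\sW^{l+2}\cM}\le C\big(\|f\|_{\sW^l\cM}+\|\omega_0\|_{\sW^{l+2}\cM}\big).
\]

\item If $\lambda\in\sigma$, then \eqref{P} has a solution $\omega\in\sW^{l+2}\cM$ if and only if
\begin{equation}\label{compat}
\int_\Omega\langle f-(\cL-\lambda B)\omega_0,\psi\rangle=0\qquad\text{for all }\psi\in\cE_\lambda^* .
\end{equation}
The solution is unique modulo $\cE_\lambda$, and every solution satisfies
\[
\|\omega\|_{\sW^{l+2}\cM}\le C\big(\|\omega\|_{\sW^{l+2}L^{p,\theta}}+\|f\|_{\sW^l\cM}+\|\omega_0\|_{\sW^{l+2}\cM}\big).
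\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix any $1<t<p$. Put $u=\omega-\omega_0$ and $F=f-(\cL-\lambda B)\omega_0$, so that
\[
\|F\|_{\sW^l\cM}\le\|f\|_{\sW^l\cM}+C\|\omega_0\|_{\sW^m\cM}.
\]
We solve $(\cL-\lambda B)u=F$ in $X^{m,t}$ and show that every such solution lies in $\sW^m\cM$.

\emph{Regularity.} With $Ku=S(Bu)$, the equation reads $u=SF+(\lambda-1)Ku$. Iterating,
\[
u=\sum_{i=0}^{n-1}(\lambda-1)^iK^iSF+(\lambda-1)^nK^nu .
\]
By Theorem \ref{global}, $K$ is bounded on $\sW^m\cM$. By \eqref{H} and the Sobolev embedding, $K$ is bounded from $W^{m,s}$ to $W^{m,q}$ if $0\le1/s-1/q\le1/n$. Hence $K^n$ is bounded from $W^{m,t}$ to $W^{m,q}$ for every $q<\infty$. For large $q$ the latter space embeds in $\sW^m\cM$. Thus $u\in\sW^m\cM$ and
\begin{equation}\label{apriori}
\|u\|_{\sW^m\cM}\le C\big(\|F\|_{\sW^l\cM}+\|u\|_{W^{m,t}}\big).
\end{equation}
Taking $F=0$ shows that $\cE_\lambda\subset W^{m,q}$ for all $q<\infty$. The same holds for $\cE_\lambda^*$, whose elements satisfy $\psi=(\cL_*-B)^{-1}(\lambda B^{\intercal}-B)\psi$. This proves the inclusions in (i) and the independence of $t$.

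\emph{Solvability.} For $u\in\cE_\lambda$ we have $\lambda\int_\Omega\langle Bu,u\rangle=\int_\Omega\langle\cL u,u\rangle\le0$, so $\sigma\subset(-\infty,0]$. If $\lambda\in\sigma$, then $1/(\lambda-1)$ is an eigenvalue of the compact operator $K$ on $W^{l,t}$. So $\sigma$ is at most countable and has no finite limit point.

The operators $\cL-\lambda B:X^{m,t}\to W^{l,t}$ and $\cL_*-\lambda B^{\intercal}:X_*^{m,t}\to W^{l,t}$ are compact perturbations of isomorphisms. Their ranges therefore have the finite codimensions $\dim\cE_\lambda$ and $\dim\cE_\lambda^*$. By \eqref{green}, the first range is annihilated by $\cE_\lambda^*$ and the second by $\cE_\lambda$. Hence the two dimensions are equal, and the first range is exactly the annihilator of $\cE_\lambda^*$. Together with \eqref{apriori}, this proves (i) and (iii). If $\lambda\notin\sigma$, the first operator is an isomorphism. Then $\|u\|_{W^{m,t}}\le C\|F\|_{W^{l,t}}\le C\|F\|_{\sW^l\cM}$, and \eqref{apriori} gives (ii).
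\end{proof}

\begin{remark}
Weak solutions are covered as well. Let $u\in W^{1,2}$ with $b_0u=0$ solve $(\cL-\lambda B)u=F\in W^{l,2}$ in the weak sense given by \eqref{parts}. Then $u-S(F+(\lambda-1)Bu)$ is a weak solution for $\lambda=1$ with zero data, and testing with it shows that it vanishes. Repeated use of \eqref{H} gives $u\in X^{m,2}$. So \eqref{apriori} applies if $F\in\sW^l\cM$, which is the regularity statement of \cite[Theorem 25]{SS}.
\end{remark}

\subsection{Remarks on the hypotheses}

\begin{remark}\label{boundary}
Property \eqref{H} is the case $\mu=0$, $\theta=p$, $\lambda=1$ of the conclusion, for $A$ and $A^{\intercal}$ and orders up to $l$. It does not follow from $\partial\Omega\in C^{l+2}$ alone. Take $k=N=1$, let $A$ and $B$ be the identity, and let $\Omega$ be connected and of class $C^{l+2}$ but not $C^{l+2,1/2}$. Choose $0\le h\in C_c^\infty(\Omega)$ with $h\not\equiv0$, and solve the scalar problem
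\[
\Delta v-v=h\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\]
Then $v\in W^{2,q}$ for all $q<\infty$, and both $\nu\wedge dv$ and $d^{\ast}dv=v+h$ vanish on $\partial\Omega$. So $dv$ is the unique weak solution of \eqref{P} in case (T), with $\lambda=1$, $f=dh$ and $\omega_0=0$.

If this problem had a solution in $W^{l+2,2n}$, then $dv$ would lie in $C^{l+1,1/2}(\overline\Omega)$. By Hopf's lemma $dv\ne0$ on $\partial\Omega$. So $\nu=dv/|dv|$ would be $C^{l+1,1/2}$ and $\partial\Omega$ would be $C^{l+2,1/2}$, a contradiction.
\end{remark}

\begin{remark}
In \cite{SS} the condition in (iii) is $\int_\Omega\langle f,\psi\rangle=0$. It agrees with \eqref{compat} when the boundary data vanish, but it is not sufficient in general. Let $\Omega$ be smooth, let $A$ and $B$ be the identity, and let $0\ne\psi\in\cE_\lambda^*$. Convolving a smooth compactly supported extension of $\psi$ with a fundamental solution gives a smooth $\omega_0$ with $(\Delta-\lambda)\omega_0=\psi$ in $\Omega$. Then \eqref{compat} fails for $f=0$.
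\end{remark}

\appendix
\section{The \texorpdfstring{$L^q$ theory on $C^{l+3}$}{Lq theory on C(l+3)} domains}

In view of Remark \ref{boundary}, and because \cite{Sil} is written for $N=1$, we include an independent check of \eqref{H}. It uses two classical results on $C^{l+3}$ domains. The first is \eqref{H} for the Hodge Laplacian, where $A$ and $B$ are the identity and the $N$ components decouple (see \cite[Chapter 7]{Morrey66} and \cite{BSS}). The second is the estimate of Agmon, Douglis and Nirenberg \cite[Theorem 10.5]{ADN}:
\begin{equation}\label{adnestimate}
\|u\|_{W^{j+2,q}}\le C\Big(\|\cL u\|_{W^{j,q}}+\sum_{i=0,1}\|b_iu\|_{W^{j+2-i-1/q,q}(\partial\Omega)}+\|u\|_{L^q}\Big).
\end{equation}
It holds for $u\in W^{j+2,q}$ whenever $\cL$ is a properly elliptic second order system with $C^j$ coefficients, and the operators $b_i$, of order $i$, have $C^{j+2-i}$ coefficients and satisfy the complementing condition.

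\begin{proposition}\label{adn}
If $\partial\Omega$ is of class $C^{l+3}$, then \eqref{H} holds.
\end{proposition}

\begin{proof}
It suffices to treat $\cL$. The coefficients have the smoothness required for \eqref{adnestimate}, since $\nu\in C^{l+2}$. The operator $b_0$ takes values in the bundle $E_0=\nu\wedge\varLambda^k$ in case (T) and $E_0=\nu\ip\varLambda^k$ in case (N). The ranks of $E_0$ and $E_1$ add up to $\dim\varLambda^k$, which is the required number of boundary conditions.

\emph{Ellipticity.} Let $0\ne\xi\in\R^n$. The quadratic form of the principal symbol of $-\cL$ is $\langle A(\xi\wedge a),\xi\wedge a\rangle+|\xi\ip Ba|^2$. If it vanishes, then $a=\xi\wedge c$ for some $c$, and $\langle Ba,a\rangle=\langle\xi\ip Ba,c\rangle=0$. So $a=0$. Thus $\cL$ is elliptic, and it is properly elliptic because its coefficients are real.

\emph{Complementing condition.} Let $u=e^{i\xi\cdot x}a(x_n)$ solve the homogeneous constant coefficient problem in $\{x_n>0\}$, where $\xi\ne0$ is tangential and $a$ decays exponentially. We must show that $u=0$. Pair the equation with $\bar u$, integrate by parts in $x_n$ as in \eqref{parts}, and take real parts. This gives $du=0$ and $d^{\ast}(Bu)=0$. By Cartan's formula, $d(\xi\ip u)=\xi\cdot\nabla u=i|\xi|^2u$. So $u=d\alpha$ with $\alpha=\xi\ip u/(i|\xi|^2)$, and
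\[
\int_0^\infty\langle Bu,\bar u\rangle\,dx_n=\langle\nu\ip Bu,\bar\alpha\rangle\big|_{x_n=0}=\langle Bu,\nu\wedge\bar\alpha\rangle\big|_{x_n=0}.
\]
This vanishes in case (N). It also vanishes in case (T), since $\nu\wedge(\xi\ip u)=-\xi\ip(\nu\wedge u)$. Hence $u=0$.

\emph{Solvability.} By \eqref{adnestimate}, the operator
\[
(\cL-B,b_0,b_1):W^{j+2,q}\to W^{j,q}\times\prod_{i=0,1}W^{j+2-i-1/q,q}(\partial\Omega;E_i)
\]
has closed range and finite dimensional kernel. This remains true along the segments joining $A$ and $B$ to the identity, so the index is constant along them \cite[Chapter IV, Theorem 5.17]{Kato}. The map $(b_0,b_1)$ is onto: prescribe $b_0$ by the inverse trace theorem, and then adjust $b_1$ as in Lemma \ref{lifting}. So the operator is an isomorphism for the Hodge Laplacian, and the index is zero.

For $q\ge2$ the operator is injective by \eqref{parts}, hence bijective. For $q<2$ its closed range contains the range for $q=2$, which is dense. So it is surjective, hence bijective. Restricting to zero boundary data gives \eqref{H}.
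\end{proof}

\end{document}
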